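\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\title{An improved exponential bound on the number of\\ perfect matchings in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a cubic bridgeless graph of order $n$ has at least
$2^{n/106}$ perfect matchings; the best previous bound was $2^{n/3656}$.
For cubic bridgeless graphs with $o(n)$ vertex-disjoint cycles, we obtain
the optimal bound $(4/3-o(1))^{n/2}$.
\end{abstract}

\section{Introduction}

This paper concerns the growth of the number $m(G)$ of perfect matchings
of a cubic bridgeless graph $G$ with its order $n$. Graphs may have
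parallel edges. Lov\'asz and Plummer~\cite[Conjecture 8.1.8]{LP}
conjectured that the growth is exponential. Bipartite graphs were the
first class for which this was confirmed.

\begin{theorem}[Voorhoeve~\cite{Vo}, 1979]
A cubic bipartite graph of order $n$ has at least $(4/3)^{n/2}$ perfect
matchings.
\end{theorem}

\noindent Exponential bounds were later found for planar graphs by
Chudnovsky and Seymour~\cite{CS} and for claw-free graphs by
Oum~\cite{Oum}. For general graphs, the bound $n/4+2$ of Edmonds,
Lov\'asz and Pulleyblank~\cite{ELP} was raised to $n/2$ by Kr\'al',
Sereni and Stiebitz~\cite{KSS}, and to $3n/4-10$ by Esperet, Kr\'al',
\v{S}koda and \v{S}krekovski~\cite{EKSS}. A superlinear bound~\cite{EKK}
followed, and then a proof of the conjecture.

\begin{theorem}[Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN}, 2011]
A cubic bridgeless graph of order $n$ has at least $2^{n/3656}$ perfect
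matchings.
\end{theorem}

\noindent To our knowledge, this constant has not been improved since.
Cygan, Pilipczuk and \v{S}krekovski~\cite{CPS} proved the bound
$3\cdot2^{(n+12)/60}$ for klee-graphs of order $n\ge8$, which are the
graphs built from $K_4$ by repeatedly replacing a vertex with a triangle.
They also constructed graphs with $O(2^{n/17.285})$ perfect matchings.

Our main result multiplies the exponent of the general bound by more
than $34$.

\begin{theorem}\label{main}
A cubic bridgeless graph of order $n$ has at least $2^{n/106}$ perfect
matchings. If it is triangle-free, it has at least $2^{n/52}$.
\end{theorem}

When short cycles are rare, we can do much better: Voorhoeve's bound
holds asymptotically without the assumption that the graph is bipartite.

\begin{theorem}\label{few}
For every $\varepsilon\in(0,1)$ there is $\eta>0$ such that a cubic
bridgeless graph of order $n$ with at most $\eta n$ vertex-disjoint
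cycles has at least $(4/3-\varepsilon)^{n/2}$ perfect matchings.
\end{theorem}

\noindent The constant $4/3$ is optimal by a theorem of Ab\'ert,
Csikv\'ari, Frenkel and Kun~\cite{ACFK}; see Corollary~\ref{limit}. We do
not determine the optimal constant in Theorem~\ref{main}. We expect it to
be given by the known constructions, whose growth rate is
$\varphi^{1/12}\approx2^{1/17.285}$, where $\varphi$ is the golden ratio.

\begin{conjecture}\label{conj}
There is $c>0$ such that every cubic bridgeless graph of order $n$ has at
least $c\,\varphi^{n/12}$ perfect matchings.
\end{conjecture}

\noindent Theorem~\ref{few} implies the conjecture for graphs of
sufficiently large girth. In general, the exponent in Theorem~\ref{main}
falls short of it by a factor of about $6.1$.

Our principal tool is adapted from a recent manuscript of
OpenAI~\cite{OAI}, which bounds the largest entropy of a random perfect
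matching with given edge probabilities. The argument there considers a
point of the perfect matching polytope at which the desired inequality
fails the most, and compares the dimension of the face at this point with
the trace of a covariance matrix. The resulting bound is exponential for
$k$-regular graphs with no odd cut of size less than $k$ when $k\ge8$,
but not for $k=3$. The loss comes from the odd cut constraints. We run
the argument on the part of the polytope where all coordinates are
bounded away from zero. There, these constraints are either few or
redundant.

The tool is set up in Section~\ref{sec-not} and applied to graphs with
few disjoint cycles in Section~\ref{sec-few}. Section~\ref{sec-4} treats
cyclically $4$-edge-connected graphs, Section~\ref{sec-cuts} deals with
small edge-cuts, and Section~\ref{sec-main} completes the proof of
Theorem~\ref{main}.

\section{Notation}\label{sec-not}

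Our bounds are multiplicative over components, so all cubic bridgeless
graphs are taken to be connected. Two parallel edges form a cycle. For
$S\subseteq V(G)$, the set of edges leaving $S$ is $\delta(S)$, and
$G[S]$ is the subgraph induced by $S$. In a cubic graph,
$|\delta(S)|$ and $|S|$ have the same parity, and
\begin{equation}\label{forest}
|\delta(S)|\ge|S|+2\quad\text{if $S\neq\emptyset$ and $G[S]$ is a forest.}
\end{equation}
Hence a cubic graph is \emph{cyclically $4$-edge-connected} (it has no
edge-cut of size at most three with a cycle on each side) exactly when
each edge-cut of size at most three has a single vertex on one side. We
use the following consequence of a theorem of Kotzig;
see~\cite[Section 2.1]{EKSS}.

\begin{proposition}\label{double}
In a cyclically $4$-edge-connected cubic graph of order at least six,
each edge lies in at least two perfect matchings.
\end{proposition}

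\subsection{The perfect matching polytope}

Let $P=P(G)\subseteq\RR^{E(G)}$ be the convex hull of the characteristic
vectors $\chi_M$ of the perfect matchings $M$ of $G$. We write
$x(F)=\sum_{e\in F}x_e$.

\begin{theorem}[Edmonds~\cite{Ed}, 1965]\label{edmonds}
A vector $x\ge0$ belongs to $P$ if and only if $x(\delta(v))=1$ for each
vertex $v$ and $x(\delta(S))\ge1$ for each set $S$ of odd size.
\end{theorem}

\noindent If $G$ is cubic and bridgeless, then $P$ contains the vector
$u$ with all entries $1/3$. In particular, each edge lies in a perfect
matching. An odd set $S$ is \emph{tight at $x$} if $x(\delta(S))=1$. A
family of sets is \emph{laminar} if any two members are disjoint or
nested. The next statement is the standard uncrossing lemma; see for
instance~\cite[Lemma 2.2]{ST}.

\begin{proposition}\label{uncross}
Let $x\in P$ have positive entries. There is a laminar family of sets
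tight at $x$ whose cuts span the same subspace of $\RR^{E(G)}$ as the
cuts of all the sets tight at $x$.
\end{proposition}

\subsection{Entropy}

A \emph{law} is a probability distribution $\mu$ on the perfect matchings
of $G$, and its \emph{mean} is the expectation of $\chi_M$. Entropy and
relative entropy are denoted by $\Ent$ and $D(\cdot\|\cdot)$, with natural
logarithms. For $x\in P$, let $H(x)=H_G(x)$ be the largest entropy of a
law with mean $x$. Clearly $H(x)\le\ln m(G)$.

The function $H$ is concave and continuous on $P$. Suppose that $x$ lies
in the relative interior of a face of $P$, and let $T$ be the linear space
parallel to this face. Then $H$ is smooth near $x$ within $x+T$, and its
Hessian on $T$ is $-\Sigma^{-1}$, where $\Sigma$ is the covariance operator
of $\chi_M$ under the optimal law; this operator is positive definite on
$T$. These are standard facts on exponential families,
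see~\cite[Section 3]{WJ} and, for the present setting,~\cite{OAI}.

For a vertex $v$, let $\mu^v$ be the distribution of the edge covering $v$
under $\mu$. If $\mu=\sum_jq_j\mu_j$ is a mixture of laws, then
$\Ent(\mu)=\sum_jq_j(\Ent(\mu_j)+D(\mu_j\|\mu))$. Relative entropy does
not increase on passing to a function of $M$. Thus, for any vertices $v_j$,
\begin{equation}\label{mix}
\Ent(\mu)\ge\sum_jq_j\bigl(\Ent(\mu_j)+D(\mu_j^{v_j}\|\mu^{v_j})\bigr).
\end{equation}

\subsection{A minimum principle}

Let $\Delta=\{x\in\RR^3:x\ge0,\ x_1+x_2+x_3=1\}$ and
$\Pi=\{p\in\RR^3:p_1+p_2+p_3=0\}$. For $x\in\Delta$ and a quadratic form
$A$ on $\Pi$, let $\tau_x(A)$ be the expectation of $A(Y-x)$, where $Y$ is
the $i$-th unit vector with probability $x_i$. For example,
\begin{equation}\label{trace}
\tau_x(A)=\sum_ia_ix_i(1-x_i)\quad\text{if}\quad A(p)=\sum_ia_ip_i^2.
\end{equation}
Let $0<\ell<1/3$ and $c>0$. A continuous symmetric function
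$g:\Delta\to[0,\infty)$ is \emph{$(\ell,c)$-admissible} if
\begin{itemize}
\item[(a)] $g(x)=0$ whenever some $x_i\le\ell$, and
\item[(b)] whenever $g(x)>0$, the function $g$ is smooth near $x$, and
some positive semidefinite form $A$ on $\Pi$ satisfies $-g''(x)\le A$ and
$\tau_x(A)\le c$.
\end{itemize}
For $x\in\RR^{E(G)}$, we denote by $x^v$ the triple of entries on the
edges at $v$. Call an edge \emph{free} if $x_e>\ell$. A family
$\mathcal L$ of sets tight at $x$ is \emph{sufficient} if the equations
\begin{equation}\label{dirs}
h_e=0\ \ (e\text{ not free}),\qquad h(\delta(v))=0\ \ (v\in V(G)),\qquad
h(\delta(S))=0\ \ (S\in\mathcal L)
\end{equation}
imply $h(\delta(S))=0$ for every set $S$ tight at $x$.

The next lemma is our version of the argument of~\cite{OAI}.

\begin{lemma}\label{principle}
Let $G$ be a cubic bridgeless graph of order $n$, and let $g$ be
$(\ell,c)$-admissible. Let $x$ minimize $H(x)-\sum_vg(x^v)$ over the set
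$P_\ell=\{x\in P:x_e\ge\ell\text{ for all }e\}$, and let
$U=\{v:g(x^v)>0\}$. Then
\begin{equation}\label{compare}
H(u)\ge n\,g(\tfrac13,\tfrac13,\tfrac13)+H(x)-\sum_{v\in U}g(x^v),
\end{equation}
and every sufficient family $\mathcal L$ satisfies
$(\frac12-c)|U|\le|\mathcal L|$.
\end{lemma}

\begin{proof}
Inequality~\eqref{compare} holds because $u\in P_\ell$. Let $L$ be the
space of solutions of~\eqref{dirs}, and $d$ its dimension. By
Theorem~\ref{edmonds}, $x+h\in P_\ell$ for all small $h\in L$.

We first bound $d$ from below. Let $n_i$ be the number of vertices with
exactly $i$ free edges. We have $n_0=0$ as $3\ell<1$, and $n_3\ge|U|$ by
(a). If a vertex has a single free edge, then this edge has value
$1-2\ell$, so it is also the only free edge at its other end. Discard
such edges together with their ends. What remains of~\eqref{dirs} is a
system of $n_2+n_3+|\mathcal L|$ equations in $n_2+3n_3/2$ unknowns.
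Therefore $d\ge|U|/2-|\mathcal L|$.

It remains to show that $d\le c|U|$. Let $T$ and $\Sigma$ be as above for
the point $x$, and note that $L\subseteq T$. Since $g\ge0$, the point $x$
also minimizes $y\mapsto H(y)-\sum_{v\in U}g(y^v)$ over $P_\ell$. This
function is smooth near $x$ within $x+L$. If $A_v$ is the form given by
(b) at $x^v$, the second order condition for a minimum yields
\[
\langle h,\Sigma^{-1}h\rangle\le\sum_{v\in U}A_v(h^v)\qquad(h\in L).
\]
Choose a basis $h_1,h_2,\dots$ of $T$ that is orthonormal for the scalar
product $\langle\cdot,\Sigma^{-1}\cdot\rangle$ and whose first $d$ vectors
span $L$. Then $\Sigma=\sum_jh_jh_j^{\mathsf T}$. Hence $\sum_jA_v(h_j^v)$
is the expectation of $A_v(\chi_M^v-x^v)$ under the optimal law, which is
$\tau_{x^v}(A_v)$. As the forms $A_v$ are positive semidefinite,
\[
d=\sum_{j\le d}\langle h_j,\Sigma^{-1}h_j\rangle
\le\sum_{v\in U}\sum_{j\le d}A_v(h_j^v)
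\le\sum_{v\in U}\tau_{x^v}(A_v)\le c|U|.\qedhere
\]
\end{proof}

\section{Graphs with few disjoint cycles}\label{sec-few}

In this section, $\nu$ is the largest number of vertex-disjoint cycles in
a cubic bridgeless graph $G$. We show that a small value of $\nu$ leaves
room for few tight sets, and then apply Lemma~\ref{principle}.

\begin{lemma}\label{laminar}
Let $k\ge4$ be an integer and $\ell=1/k$. At each point $x\in P_\ell$ there
is a sufficient family with at most $3k\nu$ members.
\end{lemma}

\begin{proof}
Take the family given by Proposition~\ref{uncross} and remove its
singletons. The remaining family $\mathcal L$ is sufficient, and
$|\delta(S)|\le k$ for each $S\in\mathcal L$.

Each $S\in\mathcal L$ contains a cycle. Indeed, suppose that $G[S]$ is a
forest, and let $J$ be the smaller class of a bipartition of it. The edges
of $G[S]$ have total value $(|S|-1)/2\ge|J|$, and each has an end in $J$.
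Since $x$ is positive, $|J|=(|S|-1)/2$ and all $3|J|$ edges at $J$ belong
to $G[S]$. This is too many edges for a forest.

Regard $\mathcal L$ as a rooted forest under inclusion. Its leaves are
disjoint sets, so there are at most $\nu$ of them, and fewer than $\nu$
members have two or more children. Thus $\mathcal L$ splits into at most
$2\nu$ chains $S_0\subset\dots\subset S_q$ in which $S_{i-1}$ is the only
child of $S_i$. Each set $S_{jk}\setminus S_{(j-1)k}$ with
$1\le j\le q/k$ has at least $2k$ vertices, and at most $2k$ edges leave
it. By~\eqref{forest}, it contains a cycle. These sets are pairwise
disjoint, even for different chains, so the numbers $\lfloor q/k\rfloor$
sum to at most $\nu$. A chain has $q+1\le k(\lfloor q/k\rfloor+1)$
members, and hence $|\mathcal L|\le3k\nu$.
\end{proof}

We use the Bethe entropy of a vertex,
\[
B(x)=\frac12\sum_{i=1}^3\bigl(-x_i\ln x_i+(1-x_i)\ln(1-x_i)\bigr)
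\qquad(x\in\Delta).
\]
It is continuous and vanishes on the boundary of $\Delta$. Its value at
the center is $\beta=\frac12\ln\frac43$. The concavity in the next lemma
is due to Vontobel~\cite{Von}.

\begin{lemma}\label{bethe}
At an interior point $x$ of $\Delta$, the form $A=-B''(x)$ is positive
semidefinite on $\Pi$ and $\tau_x(A)=1/2$. In particular, $B\le\beta$.
\end{lemma}

\begin{proof}
We have $2A(p)=\sum_i\frac{1-2x_i}{x_i(1-x_i)}\,p_i^2$, so
$\tau_x(A)=1/2$ by~\eqref{trace}. If all $x_i\le1/2$, then $A\ge0$. Assume
that $x_3>1/2$, and let $\omega(s)=s(1-s)/(1-2s)$. Then
\[
2A(p)=\frac{p_1^2}{\omega(x_1)}+\frac{p_2^2}{\omega(x_2)}
-\frac{(p_1+p_2)^2}{\omega(x_1+x_2)}.
\]
Since $\omega(s)/s$ increases on $(0,1/2)$, we have
$\omega(x_1)+\omega(x_2)\le\omega(x_1+x_2)$. The Cauchy--Schwarz
inequality now gives $A\ge0$. The last assertion follows from concavity
and symmetry.
\end{proof}

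\begin{proof}[Proof of Theorem~\ref{few}]
Let $k\ge4$, and let $b_k$ be the maximum of $B$ over the points of
$\Delta$ with a coordinate at most $1/k$. Note that $b_k\to0$ as
$k\to\infty$. By Lemma~\ref{bethe}, the function
$g=(1-\frac1k)\max\{B-b_k,0\}$ is
$(\frac1k,\frac12-\frac1{2k})$-admissible. Lemmas~\ref{principle}
and~\ref{laminar} give $|U|\le6k^2\nu$. As $g\le\beta<1/6$,
inequality~\eqref{compare} yields
\[
\ln m(G)\ge H(u)\ge\Bigl(1-\frac1k\Bigr)(\beta-b_k)\,n-k^2\nu.
\]
It suffices to choose $k$ large and then $\eta$ small.
\end{proof}

A sequence of graphs $G_j$ has \emph{essentially large girth} if, for each
fixed $k$, the number of cycles of length $k$ in $G_j$ is $o(|V(G_j)|)$.
By~\cite[Theorem 1.5(b)]{ACFK}, such a sequence of simple cubic graphs
satisfies $\limsup\ln m(G_j)/|V(G_j)|\le\beta$. It also has
$o(|V(G_j)|)$ disjoint cycles. We obtain the following statement, which is
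proved in~\cite{ACFK} for bipartite graphs.

\begin{corollary}\label{limit}
If $(G_j)$ is a sequence of simple cubic bridgeless graphs of essentially
large girth, then $\ln m(G_j)/|V(G_j)|$ tends to $\frac12\ln\frac43$.
\end{corollary}

\section{Cyclically $4$-edge-connected graphs}\label{sec-4}

We now prove two lower bounds on $H(u)$ for cyclically $4$-edge-connected
graphs. The first is a constant and serves for small graphs. The second is
linear in the order. We bound $H(u)$, and not just $m(G)$, because the
vertices will be given weights in Section~\ref{sec-cuts}.

\begin{lemma}\label{small}
If $G$ is a cyclically $4$-edge-connected cubic graph of order at least
six, then $H(u)\ge\ln3+\frac23\ln2$.
\end{lemma}

\begin{proof}
Apart from those implied by the degree equations, all inequalities of
Theorem~\ref{edmonds} are strict at $u$. So $u$ lies in the relative
interior of $P$, and it is the mean of a law that gives positive
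probability to every perfect matching. Let $e_1,e_2,e_3$ be the edges at
some vertex. Choose $M_1,M_2,M_3$ independently, with $M_i$ drawn from this
law conditioned on containing $e_i$. The vector
$y=(\chi_{M_1}+\chi_{M_2}+\chi_{M_3})/3$ has expectation $u$. By
Proposition~\ref{double}, $M_1$ is not constant, so $y\ne u$ with positive
probability. Conditioned on $y\ne u$, the expectation of $y$ is still $u$.

Consequently, some law $\mu$ with mean $u$ is a mixture of laws $\mu_j$,
each of which is uniform on three distinct perfect matchings and has mean
different from $u$. For each $j$, there is a vertex $v_j$ such that
$\mu_j^{v_j}$ is a permutation of $(\frac23,\frac13,0)$ or $(1,0,0)$.
Since $\mu^{v_j}$ is uniform, $D(\mu_j^{v_j}\|\mu^{v_j})\ge\frac23\ln2$.
The lemma follows from~\eqref{mix}.
\end{proof}

For the linear bound we take $\ell=1/5$. For $x\in\Delta$, put
$z_i=(5x_i-1)/2$, so that $z_1+z_2+z_3=1$. Define $q(x)=z_1z_2z_3$ if all
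$z_i$ are non-negative, and $q(x)=0$ otherwise.

\begin{lemma}\label{cubic}
The function $q$ is $(\frac15,\frac{25}{18})$-admissible.
\end{lemma}

\begin{proof}
Only condition (b) needs a proof. Let all $z_i$ be positive. We have
$x_i(1-x_i)=(1+2z_i)(4-2z_i)/25$, and for $p\in\Pi$,
\[
-q''(x)(p)=-\frac{25}{2}(z_3p_1p_2+z_2p_1p_3+z_1p_2p_3)
=\frac{25}{4}\sum_i(1-2z_i)\,p_i^2.
\]

Suppose first that all $z_i\le1/2$. Then $A=-q''(x)$ is positive
semidefinite. By~\eqref{trace}, $\tau_x(A)=\frac14\sum_i\psi(z_i)$, where
$\psi(z)=(1-4z^2)(4-2z)$. The function $\psi$ is concave on $[0,1/2]$, so
$\tau_x(A)\le\frac34\psi(\frac13)=\frac{25}{18}$.

Otherwise we may assume that $s=z_1+z_2<1/2$. Substituting
$p_3=-p_1-p_2$, we get
\begin{align*}
-q''(x)(p)&=\frac{25}{2}\bigl(z_2p_1^2+z_1p_2^2-(1-2s)p_1p_2\bigr)\\
&\le\frac{25}{2}\Bigl(z_2p_1^2+z_1p_2^2+\frac{1-2s}{4}(p_1-p_2)^2\Bigr).
\end{align*}
Let $A(p)$ be the last expression; it is positive semidefinite. The
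variance of $Y_1-Y_2$ is at most $x_1+x_2=(2+2s)/5$. Moreover,
\[
z_2x_1(1-x_1)+z_1x_2(1-x_2)=\frac{4s+(12-4s)z_1z_2}{25}
\le\frac{4s+3s^2-s^3}{25}.
\]
It follows that
\[
\tau_x(A)\le\frac{4s+3s^2-s^3}{2}+\frac54(1-2s)(1+s)
=\frac54+\Bigl(\frac34s-s^2-\frac12s^3\Bigr).
\]
The bracket is at most $0.11$ if $s\le1/5$, and at most
$\frac9{64}-\frac1{250}<0.137$ if $s\ge1/5$. Both values are less than
$\frac{25}{18}-\frac54=\frac5{36}$.
\end{proof}

\begin{theorem}\label{core}
If $G$ is a cyclically $4$-edge-connected cubic graph of order $n\ge28$,
then $H(u)\ge\ln3+(n+12)/75$.
\end{theorem}

\begin{proof}
Let $0<\gamma<9/25$. By Lemma~\ref{cubic}, $g=\gamma q$ is
$(\frac15,c)$-admissible with $c=25\gamma/18<1/2$. Let $x$ and $U$ be as in
Lemma~\ref{principle}. If $S$ is tight at $x$ and $3\le|S|\le n-3$, then
$\delta(S)$ has at least five edges, each of value at least $1/5$. So none
of these edges is free. Hence the empty family is sufficient, and
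$U=\emptyset$. By~\eqref{compare},
\begin{equation}\label{first}
H(u)\ge\frac{\gamma n}{27}+H(x).
\end{equation}

We next estimate $H(x)$. Write $x=\frac25z+\frac35u$. The vector $z$ is
non-negative and sums to one at each vertex. Since $U=\emptyset$, each
vertex is incident with an edge on which $z$ vanishes. Thus the components
of the support of $z$ are single edges and cycles.

Suppose that one of them is an odd cycle. Every perfect matching contains
an edge leaving its vertex set, and $x_e=1/5$ for each such edge $e$. So a
law with mean $x$ gives probability at most $1/5$ to each perfect
matching, and $H(x)\ge\ln5$.

If there is no odd cycle, then $z\in P$. By concavity,
$H(x)\ge H(\frac25\chi_M+\frac35u)$ for some perfect matching $M$. Mix the
point mass at $M$ with the optimal law for $u$, with weights $2/5$ and
$3/5$. Inequality~\eqref{mix}, with the same vertex for both laws, gives
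\[
H(x)\ge\frac35H(u)+\Ent\Bigl(\frac35,\frac15,\frac15\Bigr)-\frac35\ln3
=\frac35H(u)+\ln5-\frac65\ln3>\frac35H(u)+0.29.
\]

Substituting in~\eqref{first} and letting $\gamma$ tend to $9/25$, we obtain
\[
H(u)\ge\frac n{75}+\min\Bigl\{\ln5,\ \frac35H(u)+0.29\Bigr\}.
\]
So $H(u)\ge n/75+\ln5$ or $H(u)\ge n/30+0.725$. For $n\ge28$, both bounds
are at least $n/75+1.28$, which exceeds $\ln3+(n+12)/75$.
\end{proof}

\section{Graphs with small edge-cuts}\label{sec-cuts}

Throughout this section, $G$ is a cubic bridgeless graph. We shall prove
an exponential bound in which a triangle counts as a single vertex. As
in~\cite{CS,EKKKN}, we combine the two sides of a small cut by means of a
random perfect matching with mean $u$.

A \emph{tripod} is a set $X\subseteq V(G)$ with $|\delta(X)|=3$; similar
objects are used for klee-graphs in~\cite{CPS}. For $e\in\delta(X)$, let
$a(X,e)$ be the number of matchings of $G[X]$ that cover all of $X$ except
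the end of $e$. Contracting the complement of $X$ gives a cubic bridgeless
graph, so $a(X,e)\ge1$. Let $t(X)$ be the largest number of
vertex-disjoint triangles in $G[X]$, and set
\[
f(X)=\frac13\sum_{e\in\delta(X)}\ln a(X,e),\qquad s(X)=|X|-2t(X),\qquad
\sigma(X)=75f(X)-s(X).
\]
The function $s$ is defined in the same way for all vertex sets, and it is
subadditive on disjoint sets. A tripod is \emph{trivial} if it is a single
vertex or the vertex set of a triangle. Trivial tripods have $f=0$, $s=1$
and $\sigma=-1$. Our goal is to show that $\sigma\ge-1$ for all tripods.

Given a partition of a tripod $X$ into tripods, its \emph{quotient} is
obtained by contracting each part to a vertex and the complement of $X$ to
a vertex $r$. The quotient is cubic and bridgeless.

\begin{lemma}\label{decomp}
Every tripod $X$ with $|X|>1$ satisfies one of the following:
\begin{itemize}
\item[(i)] $X$ is the disjoint union of a tripod $X'$ and a set $W$ with
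$|\delta(W)|=2$, where one edge of $\delta(W)$ goes to $X'$ and the other
leaves $X$;
\item[(ii)] $X$ has a partition into tripods whose quotient is cyclically
$4$-edge-connected and has at least four vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Among the partitions of $X$ into two or more tripods, such as the partition
into single vertices, choose one with the fewest parts. Its quotient $K$
has even order, hence at least four vertices. By minimality, a set of two
or more vertices of $K-r$ that is left by exactly three edges must be the
whole of $K-r$. So if (ii) fails, then $K$ has a $2$-edge-cut. Let $W$ be
the side not containing $r$. The two edges of the cut are disjoint, as $K$
is bridgeless. Hence one of them has an end $w\notin W\cup\{r\}$, and
exactly three edges leave $W\cup\{w\}$. This set is therefore the whole of
$K-r$, and (i) holds.
\end{proof}

\begin{lemma}\label{two}
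In case (i) of Lemma~\ref{decomp}, there is a tripod $X''\subset W$ such
that $\sigma(X)\ge\sigma(X')+\sigma(X'')+33$.
\end{lemma}

\begin{proof}
Let $e'$ be the edge between $W$ and $X'$, let $w$ be its end in $W$, and
let $e$ be the other edge of $\delta(W)$. Then $X''=W\setminus\{w\}$ is a
tripod, left by $e$ and by two edges $e_1,e_2$ at $w$. We have
$a(X,e)\ge a(X',e')\,a(X'',e)$. For each of the other two edges
$e^*\in\delta(X)$,
\[
a(X,e^*)\ge a(X',e^*)\bigl(a(X'',e_1)+a(X'',e_2)\bigr)
\ge2a(X',e^*)\sqrt{a(X'',e_1)\,a(X'',e_2)}.
\]
Thus $f(X)\ge f(X')+f(X'')+\frac23\ln2$. The lemma follows, since
$s(X)\le s(X')+s(X'')+1$ and $50\ln2>34$.
\end{proof}

\begin{lemma}\label{quot}
If a tripod $X$ is partitioned into tripods $X_j$ with quotient $K$, then
\[
\sigma(X)\ge\sum_j\sigma(X_j)+75\bigl(H_K(u)-\ln3\bigr)\ge\sum_j\sigma(X_j).
\]
\end{lemma}

\begin{proof}
For a perfect matching $M$ of $K$, let $w(M)=\prod_ja(X_j,e_j)$, where
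$e_j$ is the edge of $M$ at $X_j$. For $e\in\delta(X)$, we have
$a(X,e)\ge\sum_{M\ni e}w(M)$. Let $\mu$ be the optimal law on $K$ with mean
$u$, and let $\mu_e$ be $\mu$ conditioned on $e\in M$. By Jensen's
inequality,
\[
\ln a(X,e)\ge\Ent(\mu_e)+\mathbb E_{\mu_e}\ln w(M).
\]
Now average over the three edges $e$. The first term averages to
$H_K(u)-\ln3$, which is therefore non-negative. The second averages to
$\mathbb E_\mu\ln w(M)=\sum_jf(X_j)$. It remains to use the subadditivity
of $s$.
\end{proof}

Lemma~\ref{quot} gains nothing when $K=K_4$. In that case we also count
matchings that use all three edges of a cut. Let $d(X)$ be the number of
matchings of $G[X]$ that cover all of $X$ except the ends of the three
edges of $\delta(X)$; if these ends are not distinct, let $d(X)=0$.

Say that $X$ is an \emph{extension} of a tripod $Y$ if $X$ is partitioned
into $Y$ and two trivial tripods, with quotient $K_4$. Number the edges of
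$\delta(Y)$ by $1,2,3$. One of them, with number $i$ say, also leaves $X$;
it keeps its number, and we call $i$ the \emph{type} of the extension. If
the edge with number $k\ne i$ enters one of the two trivial parts, give
the number $k$ to the edge of $\delta(X)$ at the other trivial part.
Writing $a_k$ for the value of $a$ at the edge with number $k$, we have
\begin{equation}\label{rec}
a_i(X)\ge a_i(Y)+d(Y),\qquad a_k(X)\ge a_k(Y)\quad(k\ne i),\qquad
d(X)\ge a_i(Y).
\end{equation}
Indeed, the term $d(Y)$ counts matchings that use both edges from $Y$ to
the trivial parts, and the other terms come from the three perfect
matchings of $K_4$ and from the three edges of $\delta(X)$ used together.
This is the recurrence for vertex types of klee-graphs in~\cite{EKSS}.

\begin{lemma}\label{chain}
If $Y_j$ is an extension of $Y_{j-1}$ for $j=1,\dots,4$, then
$\sigma(Y_4)\ge\sigma(Y_0)$.
\end{lemma}

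\begin{proof}
Let $i_j$ be the type of the $j$-th extension, and let $c_j=a_{i_j}(Y_0)$.
The sequence $c_1,\dots,c_4$ takes at most three values, so
$c_{j-1}\ge c_j$ for some $j\in\{2,3,4\}$. By~\eqref{rec},
\[
a_{i_j}(Y_4)\ge a_{i_j}(Y_{j-1})+d(Y_{j-1})
\ge c_j+a_{i_{j-1}}(Y_{j-2})\ge c_j+c_{j-1}\ge2c_j.
\]
No $a_k$ decreases, so $f(Y_4)\ge f(Y_0)+\frac13\ln2$. On the other hand,
$s(Y_4)\le s(Y_0)+8$, and $25\ln2>8$.
\end{proof}

A \emph{link} is an extension of a non-trivial tripod.

\begin{lemma}\label{sigma}
Every non-trivial tripod $X$ satisfies $\sigma(X)\ge7$. If it is not a
link, then $\sigma(X)\ge13$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. In particular, all smaller tripods have
$\sigma\ge-1$.

Suppose that $X$ is a link. Starting from $X_0=X$, as long as $X_j$ is a
link, choose a non-trivial tripod $X_{j+1}$ of which it is an extension.
If $X_4$ is defined, then $\sigma(X)\ge\sigma(X_4)\ge7$ by
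Lemma~\ref{chain}. Otherwise $X_j$ is not a link for some $1\le j\le3$,
and Lemma~\ref{quot} gives $\sigma(X)\ge\sigma(X_j)-2j\ge7$.

Suppose now that $X$ is not a link, and apply Lemma~\ref{decomp}. In
case~(i), Lemma~\ref{two} gives $\sigma(X)\ge31$. In case~(ii), let $N$ be
the order of the quotient, so that there are $N-1$ parts.
\begin{itemize}
\item \emph{$N\ge28$:} By Lemma~\ref{quot} and Theorem~\ref{core},
$\sigma(X)\ge-(N-1)+(N+12)=13$.
\item \emph{$6\le N\le26$ and some part is non-trivial:} By
Lemmas~\ref{quot} and~\ref{small}, $\sigma(X)\ge7-(N-2)+50\ln2>13$.
\item \emph{$6\le N\le26$ and all parts are trivial:} By
Proposition~\ref{double}, $a(X,e)\ge2$ for each $e\in\delta(X)$. Hence
$\sigma(X)\ge75\ln2-(N-1)>13$.
\item \emph{$N=4$ and some part is non-trivial:} Since $X$ is not a link,
at least two parts are non-trivial. By Lemma~\ref{quot},
$\sigma(X)\ge7+7-1=13$.
\item \emph{$N=4$ and all parts are trivial:} Since $X$ is non-trivial,
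it is an extension of a triangle $Y$. As $d(Y)=1$, \eqref{rec} gives
$a_i(X)\ge2$ for some $i$. Hence $\sigma(X)\ge25\ln2-3>13$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{notri}
Let $G$ be a cubic bridgeless graph of order $n$, and let $t$ be the
largest number of vertex-disjoint triangles in $G$. Then
$\ln m(G)\ge(n-2t)/75$.
\end{theorem}

\begin{proof}
Let $X$ consist of all vertices but one. Then $X$ is a tripod with
$s(X)\ge n-1-2t$, and $\sigma(X)\ge-1$ by Lemma~\ref{sigma}. The number
$m(G)$ is the sum of the three numbers $a(X,e)$. By the inequality of
arithmetic and geometric means,
\[
\ln m(G)\ge\ln3+f(X)\ge\ln3+\frac{n-2t-2}{75}\ge\frac{n-2t}{75}.\qedhere
\]
\end{proof}

\section{Bridgeless graphs}\label{sec-main}

Theorem~\ref{notri} is weakest when there are many triangles. To
complement it, we extend the cycle space argument that Oum~\cite{Oum} used
for claw-free graphs.

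\begin{lemma}\label{tri}
If a cubic bridgeless graph $G$ of order $n$ has $t$ vertex-disjoint
triangles, then $\log_2m(G)\ge2t-n/2$.
\end{lemma}

\begin{proof}
As $G$ is bridgeless, exactly three edges leave each triangle. Contracting
the $t$ triangles gives a cubic bridgeless graph $K$ of order $N=n-2t$.
Call its $N-t$ uncontracted vertices \emph{plain}. Any set of edges of $K$
with degree one at the plain vertices and odd degree at the others extends
to a perfect matching of $G$ by adding edges of the triangles.

Fix a perfect matching $M$ of $K$. At each plain vertex select an edge not
in $M$, and delete all the selected edges. The cycle space of the
remaining graph has dimension at least
\[
\frac{3N}{2}-(N-t)-N=2t-\frac n2.
\]
At a plain vertex, an element $Z$ of this space contains either no edge,
or the edge of $M$ and one other edge. So the symmetric difference of $M$
and $Z$ extends to a perfect matching of $G$. Different choices of $Z$
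give different perfect matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$ be the largest number of vertex-disjoint triangles in $G$. Since
$75\ln2<52$, Theorem~\ref{notri} gives $52\log_2m(G)\ge n-2t$. This settles
the triangle-free case. Adding the inequality of Lemma~\ref{tri}, we
obtain $53\log_2m(G)\ge n/2$.
\end{proof}

We end with a family showing that the base in Conjecture~\ref{conj} could
not be increased. Its growth rate is that of the examples in~\cite{CPS}.
Let $Y_0$ be a triangle. Let $Y_{j+1}$ be the extension of $Y_j$ of type
$1$ in which the edge with number $2$ enters a single vertex and the edge
with number $3$ enters a triangle. Such a step adds four vertices and
replaces $(a_1,a_2,a_3,d)$ by $(a_1+d,\,a_2+a_3,\,a_3,\,a_1)$. Hence $Y_j$
has $4j+3$ vertices and $(a_1,a_2,a_3)=(F_{j+2},j+1,1)$, where
$F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.

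Take three copies of $Y_j$ and three new vertices $v_1,v_2,v_3$, and attach
the edge with number $i$ of each copy to $v_i$. The result is a cubic
bridgeless graph of order $n=12j+12$. Each of its perfect matchings uses
exactly one edge leaving each copy, so the number of perfect matchings is
\[
6(j+1)F_{j+2}=\Theta\bigl(n\,\varphi^{n/12}\bigr).
\]

\end{document}
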